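\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\sm}{\setminus}

\title{A short proof of the Dirac-type theorem for loose Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem that minimum codegree $\frac{n}{2(k-1)}+o(n)$
forces a loose Hamilton cycle in a $k$-uniform hypergraph of order~$n$. An exchange argument
covers all but boundedly many vertices by boundedly many paths, and these paths are then inserted,
whole, into a short random cycle. The proof uses no regularity or blow-up lemma, no auxiliary
tiling, no reservoir and no concentration inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Dirac's theorem~\cite{Dirac}, a graph of order $n\ge3$ is Hamiltonian as soon as all its degrees
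are at least $n/2$. The proof takes a few lines, whereas its analogues for hypergraphs have usually
needed substantial machinery. The purpose of this paper is to show that for loose cycles such
machinery is unnecessary.

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of a vertex
set~$V(H)$. For a set $S$ of $k-1$ vertices, $N(S)$ denotes the set of \emph{neighbours} of~$S$,
that is, of vertices $v$ for which $S\cup\{v\}$ is an edge. The \emph{minimum degree} (or minimum
codegree) $\delta_{k-1}(H)$ is the least value of $|N(S)|$.

We use the definition of a loose cycle from~\cite{KKMO}. The vertices of a \emph{loose cycle} are
ordered cyclically, its edges are intervals of $k$ vertices, and any two consecutive vertices lie
in a common edge. Adjacent edges share exactly one vertex, except that one pair of adjacent edges
is allowed to share more. (Without this exception the order would have to be divisible by $k-1$.)
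A \emph{loose Hamilton cycle} of $H$ is a loose cycle in $H$ through all of~$V(H)$.

The study of minimum degree conditions for Hamilton cycles whose edges are intervals goes back to
Katona and Kierstead~\cite{KK}. For tight cycles, in which every interval of $k$ vertices is an edge,
R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS,RRS2} showed that the threshold is $n/2+o(n)$.
We give a new proof of the corresponding result for loose cycles.

\begin{theo}[Keevash, K\"uhn, Mycroft and Osthus~\cite{KKMO}]\label{main}
Let $k\ge3$ and $\eta>0$, and let $n$ be sufficiently large in terms of $k$ and~$\eta$. If $H$ is a
$k$-graph of order $n$ and $\delta_{k-1}(H)>\big(\frac1{2(k-1)}+\eta\big)n$, then $H$ has a loose
Hamilton cycle.
\end{theo}

With a different choice of its one parameter, the same proof gives an explicit bound, in which $k$
may grow with~$n$.

\begin{theo}\label{explicit}
Let $n\ge k\ge3$. If $H$ is a $k$-graph of order $n$ and
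$\delta_{k-1}(H)\ge\frac n{2(k-1)}+10k^2\sqrt{n\ln n}$, then $H$ has a loose Hamilton cycle.
\end{theo}

The case $k=3$ of Theorem~\ref{main} is due to K\"uhn and Osthus~\cite{KO}. The proof
in~\cite{KKMO} rests on strong hypergraph regularity and on Keevash's blow-up lemma~\cite{K}.
Independently, H\`an and Schacht~\cite{HS} obtained the theorem (for $n$ divisible by $k-1$) by the
absorbing method. They combine an absorbing lemma, a reservoir lemma and a path-cover lemma, and
they derive the last of these from the weak regularity lemma and an almost perfect tiling of the
reduced hypergraph. Their approach also applies to cycles with larger overlaps, and was extended by
K\"uhn, Mycroft and Osthus~\cite{KMO}. More recently, Lang and Sanhueza-Matamala~\cite{LS} recovered
the result of~\cite{KMO} from a general framework, in which regularity and absorption are replaced
by the method of blow-up covers.

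If $k$ is fixed and $n$ is a large multiple of $k-1$, then no error term is needed at all. This was
shown by Czygrinow and Molla~\cite{CM} for $k=3$, without the regularity lemma, and by Han and
Zhao~\cite{HZ} for all~$k$, following the scheme of~\cite{HS}. Both papers treat nearly extremal
hypergraphs separately. We do not recover these exact results, nor the results for larger overlaps.

The proof below consists of two short lemmas and relies on no outside result. The earlier ideas on
which it draws are listed in Section~\ref{sec:outline}.

\section{Extremal example and outline of the proof}\label{sec:outline}

Throughout the paper $k\ge3$, $[p]=\{1,\dots,p\}$ and
$$\alpha=\frac1{2(k-1)}.$$
The following example from~\cite{KKMO} shows that the constant $\alpha$ cannot be lowered. It is not
used later.

\begin{prop}[\cite{KKMO}]\label{example}
For every $n\ge2k-1$ some $k$-graph $H$ of order $n$ with $\delta_{k-1}(H)\ge\lceil\alpha n\rceil-1$
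has no loose Hamilton cycle.
\end{prop}

\begin{proof}
Fix a set $X$ of $\lceil\alpha n\rceil-1$ vertices and take as edges all $k$-sets meeting~$X$. Then
$\delta_{k-1}(H)\ge|X|$. As $(2k-2)|X|<n$, every cyclic ordering has an interval of $2k-2$ vertices
which misses~$X$. No edge which is an interval contains both of its two middle vertices.
\end{proof}

By a \emph{path} we always mean a loose path with specified ends, that is, a sequence
$$P=v_0T_1v_1T_2\cdots T_mv_m\qquad(m\ge0)$$
of vertices $v_j$ and $(k-2)$-sets $T_j$, with no vertex occurring twice, such that each
$\{v_{j-1},v_j\}\cup T_j$ is an edge. Thus $P$ has $m$ edges and $(k-1)m+1$ vertices, and a single
vertex is a path. We call $v_0,\dots,v_m$ the \emph{joints} of~$P$, and say that $P$ goes from its
\emph{initial vertex} $v_0$ to its \emph{final vertex}~$v_m$. The reverse of $P$ is denoted
by~$\overline P$. We combine paths by concatenating sequences: in $PTQ$, the set $T$ forms an edge
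with the final vertex of $P$ and the initial vertex of~$Q$. Paths are \emph{disjoint} if they have
no vertex in common.

\subsection{The covering strategy.}
Take a fixed number $p$ of disjoint paths. Adding $k-2$ uncovered vertices to the final vertex of
each path gives $(k-1)$-sets $S_1,\dots,S_p$. Consider the vertices which are neighbours of at least
three of these sets. Either we can gain an edge by a simple exchange, or all such vertices are
joints and no two of them are consecutive. In the second case there are at most about $\alpha n$ of
them, which contradicts the degree condition. So we can go on until exactly $k-2$ uncovered vertices
per path remain (Lemma~\ref{cover}).

This count is modelled on an argument of R\"odl, Ruci\'nski and Szemer\'edi for
matchings~\cite[Fact~2.1]{RRS3}. Related exchange arguments are applied in~\cite{KKMO,HZ} to tilings
of the reduced hypergraph. Here the exchanges are made directly on long paths in~$H$.

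\subsection{The absorbing strategy.}
Before covering, we set aside a short cycle, built mostly at random. Any path outside it, together
with any $k-2$ further outside vertices, can be inserted into this cycle at a suitable pair of
consecutive edges (Lemma~\ref{absorb}). After $p$ insertions we have a Hamilton cycle.

The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorber is a
two-edge relative of the three-edge absorbers in~\cite{HS,BHS}, from which we take the idea of
letting a joint change roles with another vertex of its edge. Random walks have been used before to
build paths in dense hypergraphs, for instance in~\cite{GGJKO}. The point of absorbing whole paths,
and not just sets of vertices, is that the paths never have to be joined to each other. This is why
no reservoir is needed.

\section{Preliminary results}\label{sec:prelims}

\subsection{Covering by few paths}

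\begin{lemma}\label{cover}
Let $p$ be a positive integer and let $n\ge(k-1)p$ be a multiple of $k-1$. Suppose that $H$ is a
$k$-graph of order $n$ with
$$\delta_{k-1}(H)>\alpha n+\frac{2n}p+\frac p2.$$
Then $H$ contains $p$ disjoint paths which leave exactly $(k-2)p$ vertices uncovered.
\end{lemma}

\begin{proof}
Call a family of $p$ disjoint paths a \emph{system}. A system with $m$ edges in total covers
$(k-1)m+p$ vertices, so we need a system with exactly $m_0=\frac n{k-1}-p$ edges. Suppose that there
is none. Any $p$ vertices form a system with no edges. So for some $m<m_0$ there is a system
$P_1,\dots,P_p$ with $m$ edges, but no system with $m+1$ edges.

As $m<m_0$, we can choose disjoint $(k-2)$-sets $R_1,\dots,R_p$ of uncovered vertices. Let $S_i$
consist of $R_i$ and the final vertex of~$P_i$. Call a vertex \emph{popular} if it lies in $N(S_i)$
for at least three indices~$i$. We make three claims. In each case a counterexample would give a
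system with $m+1$ edges.

\smallskip
(i) \emph{Every popular vertex is covered.}
If $v\in N(S_i)$ is uncovered, replace $P_i$ by $P_iR_iv$.

\smallskip
(ii) \emph{Every popular vertex is a joint.}
Otherwise, by~(i), there is a path $P_h=QTQ'$ with a popular vertex $v\in T$. Choose distinct
$i,j\ne h$ with $v\in N(S_i)\cap N(S_j)$. Replace $P_h,P_i,P_j$ by the three paths
$$Q,\qquad Q',\qquad P_i\,R_i\,v\,R_j\,\overline{P_j}.$$
One edge is lost and two are gained.

\smallskip
(iii) \emph{No two consecutive joints of a path are both popular.}
Otherwise there is a path $P_h=QTQ'$ such that the final vertex $a$ of $Q$ and the initial vertex
$b$ of $Q'$ are popular. Choose $i\ne h$ with $a\in N(S_i)$, and then $j\notin\{h,i\}$ with
$b\in N(S_j)$. As $k\ge3$, there is a vertex $v\in T$. Replace $P_h,P_i,P_j$ by the three paths
$$P_i\,R_i\,\overline Q,\qquad P_j\,R_j\,Q',\qquad v.$$
Again one edge is lost and two are gained.

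\smallskip
If $P_i$ has $\ell$ edges then it has $\ell+1$ joints, and by~(iii) at most $\ell/2+1$ of them are
popular. So by~(ii) there are at most $m/2+p\le\alpha n+p/2$ popular vertices. Every other vertex
lies in at most two of the sets $N(S_i)$. Hence
$$p\,\delta_{k-1}(H)\le\sum_{i=1}^p|N(S_i)|\le p\Big(\alpha n+\frac p2\Big)+2n,$$
contrary to the degree condition.
\end{proof}

\subsection{A random absorbing path}

Let $S$ be a set of $k-1$ vertices and let $y$ be a vertex, possibly in~$S$. A path $aTbT'c$ with
two edges is an \emph{$(S,y)$-absorber} if $\{a,y\}\cup T$ is an edge and $T'$ contains a neighbour
of~$S$.

\begin{lemma}\label{absorb}
Let $p$ be a positive integer. Suppose that $H$ is a $k$-graph of order $n\ge k$ with
$\delta_{k-1}(H)\ge\alpha n+8pk^4\ln n$. Then $H$ contains a path $A$ on at most $8pk^4\ln n$
vertices, with edge-disjoint subpaths $A_1,\dots,A_p$, such that for every $(k-1)$-set $S$ and every
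vertex $y\notin V(A)$, each $A_i$ contains an $(S,y)$-absorber.
\end{lemma}

\begin{proof}
Let $t=\lfloor4k^3\ln n\rfloor$. Then $t\ge4(k-1)^2(k+1)\ln n$, that is, $\alpha^2t\ge(k+1)\ln n$.
Starting from any vertex, we grow a path $A$ with $2pt$ edges. It will have at most
$2ptk\le8pk^4\ln n$ vertices, so at all times every $(k-1)$-set has at least $\alpha n$ unused
neighbours. To add an edge at the current final vertex~$a$, choose in turn
\begin{itemize}
\item any set $W$ of $k-3$ unused vertices,
\item an unused vertex $z$, uniformly at random, and
\item any unused neighbour $b$ of $W\cup\{a,z\}$,
\end{itemize}
and append $T=W\cup\{z\}$ and $b$ to the path. (The arbitrary choices follow some fixed rule.)
Group the steps into $pt$ \emph{rounds} of two consecutive steps, and let $A_i$ be the subpath built
in the $i$th block of $t$ rounds.

Fix $S$, $y$ and~$i$. Consider a round which builds $aTbT'c$, where $T=W\cup\{z\}$ and
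$T'=W'\cup\{z'\}$ as above. Call it \emph{successful} if both of the following hold:
\begin{itemize}
\item[(a)] $y$ was used before $z$ was chosen, or else $z\in N(W\cup\{a,y\})$;
\item[(b)] $z'\in N(S)$.
\end{itemize}
Note that if $y$ is still unused when $z$ is chosen, then $W\cup\{a,y\}$ is indeed a $(k-1)$-set.
So, given all choices made before~$z$, event~(a) has probability at least~$\alpha$. Given all
choices made before~$z'$, event~(b) has probability at least~$\alpha$. Thus each round is successful
with probability at least~$\alpha^2$, whatever happened in earlier rounds. The probability that no
round of $A_i$ is successful is therefore at most
$$(1-\alpha^2)^t\le e^{-\alpha^2t}\le n^{-(k+1)}.$$

The degree condition forces $p<n$, so there are fewer than $n^{k+1}$ triples $(S,y,i)$. Hence for
some outcome every triple has a successful round. If $y\notin V(A)$, then the two edges built in
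this round form an $(S,y)$-absorber.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{explicit}}\label{sec:proof}

Let $H$ be a $k$-graph of order $n\ge k$. We show that $H$ has a loose Hamilton cycle whenever, for
some positive integer~$p$,
\begin{equation}\label{degree}
\delta_{k-1}(H)>\alpha n+\frac{2n}p+9pk^4\ln n.
\end{equation}
Theorem~\ref{main} follows by taking $p=\lceil4/\eta\rceil$. For Theorem~\ref{explicit}, let
$s=k^2\sqrt{n\ln n}$ and $p=\lceil n/(2s)\rceil$. The hypothesis forces $n\ge10s$, so $p\le0.6n/s$,
and the last two terms of~(\ref{degree}) add up to at most $4s+5.4s<10s$.

\subsection{Step 1. Forming a short cycle.}
Let $A$ and $A_1,\dots,A_p$ be given by Lemma~\ref{absorb}, and suppose that $A$ goes from $u$
to~$w$. We close $A$ into a cycle using fewer than $3k$ new vertices. By~(\ref{degree}), fewer than
$\delta_{k-1}(H)$ vertices are in use throughout. So any set of at most $k-1$ vertices can be
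extended to an edge by new vertices: add new vertices until the set has size $k-1$, and then add a
new neighbour.

Let $r\in[k-1]$ satisfy $r\equiv1-n\pmod{k-1}$. Choose in turn
\begin{itemize}
\item an edge $e_1$ consisting of $w$ and $k-1$ new vertices,
\item an edge $e_2$ consisting of $r$ vertices of $e_1\sm\{w\}$ and $k-r$ new vertices, and
\item an edge $e_3$ consisting of $u$, one vertex of $e_2\sm e_1$ and $k-2$ new vertices.
\end{itemize}
Together with $A$, these edges form a loose cycle $C$ in which only $e_1$ and $e_2$ may share more
than one vertex. Its order is
$$|V(C)|=|V(A)|+3(k-1)-r\equiv1-r\equiv n\pmod{k-1}.$$

\subsection{Step 2. Covering the remaining vertices.}
Let $H'$ be obtained from $H$ by deleting $V(C)$. Its order $n'$ is a multiple of $k-1$. Since
$|V(C)|\le8pk^4\ln n+3k$ and $pk^4\ln n\ge3k+kp$, it follows from~(\ref{degree}) that both $n'$ and
$\delta_{k-1}(H')$ are at least
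$$\delta_{k-1}(H)-|V(C)|>\alpha n+\frac{2n}p+kp.$$
So Lemma~\ref{cover} applies to~$H'$, and we can partition $V(H')$ into paths $P_1,\dots,P_p$ and
$(k-2)$-sets $R_1,\dots,R_p$.

\subsection{Step 3. Absorbing the paths.}
Fix $i\in[p]$. Suppose that $P_i$ goes from $y$ to~$x$, and let $S=R_i\cup\{x\}$. As
$y\notin V(A)$, the path $A_i$ contains an $(S,y)$-absorber $aTbT'c$. Choose $z\in T'\cap N(S)$ and
let $T''=(T'\sm\{z\})\cup\{b\}$. Then
$$a\,T\,P_i\,R_i\,z\,T''\,c$$
is a path. Indeed, $\{a,y\}\cup T$ is an edge by the definition of an absorber,
$\{x,z\}\cup R_i=S\cup\{z\}$ is an edge by the choice of~$z$, and $\{z,c\}\cup T''=\{b,c\}\cup T'$
is the second edge of the absorber. This path goes from $a$ to~$c$, and its vertices are exactly
those of the absorber, of $P_i$ and of~$R_i$. We put it into $C$ in place of the absorber.

The absorbers used for different $i$ are edge-disjoint subpaths of~$A$, and each replacement keeps
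the ends $a$ and~$c$. So all $p$ replacements can be made together, and they leave $e_1,e_2,e_3$
untouched. The result is a loose cycle with vertex set $V(C)\cup V(H')=V(H)$, as required.\qed

\end{document}
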